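\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title[Adjacency preserving mappings to Grassmann graphs]{Adjacency preserving mappings of Johnson graphs and Grassmann graphs to Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Grassmann graph $\Gamma_k(V)$, $1<k<n-1$, of an $n$-dimensional vector space over a division ring, and let $\Gamma$ be a non-complete Johnson graph or Grassmann graph. We determine all adjacency preserving mappings of $\Gamma$ to $\Gamma_k(V)$ (Theorem \ref{main}). Up to duality, such a mapping is defined by a pair of nested linear codes or it factors through a tree of cliques; there is one exceptional type, for $J(4,2)$. In particular, we classify all embeddings of Johnson graphs and Grassmann graphs in $\Gamma_k(V)$, isometric or not. Over fields, we also list the embeddings of Johnson graphs for which every permutation extends to a linear automorphism of $V$ (Theorem \ref{rigid}).
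\end{abstract}

\maketitle

\section{Introduction}
The $k$-dimensional subspaces of an $n$-dimensional vector space $V$ form one of the Grassmannians of a building of type $\textsf{A}_{n-1}$. Each apartment of this Grassmannian induces a copy of the Johnson graph $J(n,k)$ in the Grassmann graph $\Gamma_k(V)$, and one would like to know all other copies of Johnson graphs. Cooperstein, Kasikova and Shult \cite{CKS} showed that a copy whose maximal cliques are independent sets of points is an apartment of a parabolic subspace. Pankov worked with a metric condition instead.

\begin{theorem}[M. Pankov {\cite[Theorem 4]{P1}}]\label{pankov}
Let $1<m\le l-m$ and $1<k<n-1$. Up to passing to annihilators, the image of an isometric embedding of $J(l,m)$ in $\Gamma_k(V)$ is obtained as follows. Take a $(k-m)$-dimensional subspace $M$ and $l$ points in the projective space of $V/M$, any $2m$ of them independent, and form all sums of $m$ of these points.
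\end{theorem}

In \cite{P2} the same method was applied to isometric embeddings of one Grassmann graph in another. Non-isometric embeddings of Grassmann graphs are known to exist, and their classification has been an open problem, see \cite[Chapter 3]{Pbook} and \cite[Remark 4]{P4}.

A related line of research weakens the hypotheses of Chow's theorem \cite{Chow} and of Hua's theorem on rectangular matrices. For Grassmann graphs, see \cite{Huang}. For matrices, mappings that preserve adjacency in one direction only were studied by \v{S}emrl \cite{Semrl}, de Seguins Pazzis and \v{S}emrl \cite{PS}, and Huang and Zhao \cite{HZ1,HZ2}. Their theorems separate standard mappings from degenerate ones, under additional assumptions on the division rings or on the mappings.

We remove the isometry hypothesis from Theorem \ref{pankov} and from its counterpart in \cite{P2}, and put nothing in its place. Theorem \ref{main} describes every mapping of a non-complete Johnson graph or Grassmann graph to $\Gamma_k(V)$ that sends adjacent vertices to adjacent vertices. The mapping need not be injective, and the division rings and dimensions are arbitrary. For the Johnson graph and a space $V$ over $R$, the main family is
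$$S\mapsto ((R^{S}+U)\cap C)/U,$$
where $U\subset C\subset R^{l}$ are linear codes, $R^S$ is the coordinate subspace defined by $S$, and $C/U$ is identified with a subquotient of $V$. The minimum distances of $U$ and of the annihilator of $C$ tell up to which distance the mapping is isometric. Theorem \ref{pankov} is the extreme case.

The classification of all embeddings follows (Corollary \ref{cor-emb}), and this solves the problem mentioned above. There are many more embeddings than isometric ones: over an infinite field, every Johnson graph is an induced subgraph of the graph of lines of a projective $3$-space (Proposition \ref{prop-exist}). Our second theorem (Theorem \ref{rigid}) concerns rigid embeddings and includes a family that exists only in positive characteristic.

The proofs in \cite{P1,P2} descend from $m$-subsets to points inside $V$. For us this is impossible, since $m$ may be greater than $k$. We build a larger vector space from the quotients $V/f(S)$ and find the points there. This is in the spirit of the universal constructions of Ronan and Smith \cite{RS}, and of the classical description of the Desargues configuration as a section of five points in space (compare \cite{Doliwa}). Our notion of degeneracy is a pointwise form of the one in \cite{HZ1}.

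\section{Grassmann graphs and Johnson graphs}
Throughout, $V$ is a left vector space of finite dimension $n$ over a division ring $R$, and $1<k<n-1$. The vertex set of $\Gamma_k(V)$ is the set $\GG_k(V)$ of $k$-dimensional subspaces, and the distance is $d(P,Q)=k-\dim(P\cap Q)$. We write $[M,N]_k$ for the set of vertices lying between subspaces $M$ and $N$.

The maximal cliques are the {\it stars} $[M,V]_k$, $\dim M=k-1$, and the {\it tops} $[0,N]_k$, $\dim N=k+1$; see \cite[Section 3.1]{Pbuild}. Two adjacent vertices belong to exactly one star and one top. A star and a top with a common vertex meet in a {\it line} $[M,N]_k$. A clique that is not contained in a line lies in only one maximal clique. The annihilator mapping $P\mapsto P^0$ is an isomorphism of $\Gamma_k(V)$ to $\Gamma_{n-k}(V^*)$ which interchanges stars and tops. If $f$ is a mapping to $\GG_k(V)$, we put $f^0(S)=f(S)^0$.

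The {\it cross} of a line $\Lambda$ is the union of the star and the top containing $\Lambda$. If a vertex $P$ is fixed and $Q$ is a neighbour of $P$, we call $Q\cap P$ the {\it row} and $Q+P$ the {\it column} of $Q$. The following facts are immediate from the description of cliques.
\begin{enumerate}
\item[(G1)] In the cross of $\Lambda$, a vertex of the star outside $\Lambda$ is not adjacent to a vertex of the top outside $\Lambda$. So every clique in the cross lies in the star or in the top, and the cross contains no induced quadrangle.
\item[(G2)] A vertex adjacent to two distinct points of $\Lambda$ belongs to the cross of $\Lambda$.
\item[(G3)] Two distinct neighbours of $P$ are adjacent if and only if they have the same row or the same column.
\end{enumerate}

We treat the two kinds of source graphs together. Let $\LL$ be one of the following modular lattices of finite rank $l$:
\begin{enumerate}
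\item[$\bullet$] the subsets of an $l$-element set $I$ (the {\it Johnson case}),
\item[$\bullet$] the subspaces of an $l$-dimensional left vector space $W$ over a division ring $K$ (the {\it Grassmann case}).
\end{enumerate}
The join is denoted by $+$ and the set of elements of rank $j$ by $\LL_j$. Elements of rank $1$ are called {\it points}. Let $\Gamma$ be the graph on $\LL_m$ in which $S,S'$ are adjacent if $S\cap S'\in\LL_{m-1}$. Thus $\Gamma$ is $J(l,m)$ or $\Gamma_m(W)$. Except in Lemma \ref{lem-sc}, we assume that $1<m<l-1$, and we write $m'=\min\{m,l-m\}$ for the diameter.

The {\it star} of $A\in\LL_{m-1}$ consists of the vertices containing $A$, and the {\it top} of $B\in\LL_{m+1}$ consists of the vertices contained in $B$. Every clique lies in a star or a top. A star and a top with a common vertex share at least two vertices. Complements, or annihilators, identify $\Gamma$ with a graph of the same kind in which $m$ is replaced by $l-m$.

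A connected graph is {\it simply connected} if every closed walk can be contracted by moves across triangles. Suppose that sets are attached to the vertices of such a graph and mutually inverse bijections to the two orientations of each edge. If the composite around every triangle is the identity, then so is the composite along every closed walk. In this case any element of one of the sets extends to a family compatible with all the bijections.

\begin{lemma}\label{lem-sc}
If $0<m<l$, then $\Gamma$ is simply connected. If $0<m<l-1$ and $p$ is a point, then the subgraph $\Gamma^p$ induced on the vertices not containing $p$ is simply connected.
\end{lemma}

\begin{proof}
Fix a vertex $S_0$. Call a neighbour of $S\neq S_0$ {\it lower} if it is closer to $S_0$ than $S$. The lower neighbours are the vertices $A+q$, where $A\in\LL_{m-1}$, $S\cap S_0\subset A\subset S$, and $q$ is a point of $S_0$ outside $S$. Both $A+q$ and $A'+q'$ are adjacent or equal to $A+q'$, so the lower neighbours of $S$ induce a connected subgraph.

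Adjacent vertices $S,S'$ at the same distance from $S_0$ have a common lower neighbour. If $S\cap S_0=S'\cap S_0$, take $(S\cap S')+q$ with $q$ as above. Otherwise take a vertex between $(S\cap S_0)+(S'\cap S_0)$ and $S+S'$.

Consider a closed walk based at $S_0$ whose maximal distance from $S_0$ is $i>0$. We replace each edge between two vertices at distance $i$ by a detour through a common lower neighbour. Then we replace each vertex at distance $i$ by a walk through its lower neighbours. This decreases $i$, and the first statement follows.

Now choose $H\in\LL_{l-1}$ not containing $p$, and put $\rho(S)=(S+p)\cap H$ for $S\in\Gamma^p$. This vertex is adjacent or equal to $S$, and $\rho(S)=S$ if $S\subset H$. Let $S,S'\in\Gamma^p$ be adjacent and $B=S+S'$. If $p\subset B$ or $B\subset H$, then $S,S',\rho(S'),\rho(S)$ lie in the top of $B$. Otherwise $\rho(S),\rho(S')$ lie in the top of $(B+p)\cap H$, and the vertex $B\cap H$ of $\Gamma^p$ is adjacent or equal to all four. Hence every closed walk in $\Gamma^p$ can be moved to the graph of vertices contained in $H$. This graph is simply connected by the first statement.
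\end{proof}

We need the following form of the Fundamental Theorem of Projective Geometry. The homomorphism of division rings associated with a semilinear mapping is not assumed to be surjective.

\begin{theorem}[C.-A. Faure, A. Fr\"olicher, H. Havlicek \cite{FF,Havlicek}; see also \cite{Faure}]\label{ftpg}
Let $W$ and $X$ be left vector spaces over division rings. Suppose that an injection $\GG_1(W)\to\GG_1(X)$ sends collinear points to collinear points and that its image is not contained in a line. Then it is induced by a semilinear mapping $W\to X$, which is unique up to a non-zero scalar factor.
\end{theorem}

\section{Adjacency preserving mappings to $\Gamma_k(V)$}
A mapping $f:\LL_m\to\GG_k(V)$ is {\it adjacency preserving} if it sends adjacent vertices to adjacent, and hence distinct, vertices. It is an {\it embedding} if it is an isomorphism of $\Gamma$ to an induced subgraph. An adjacency preserving mapping $f$ is {\it degenerate at} $S$ if there is a line through $f(S)$ whose cross contains the images of all neighbours of $S$.

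We begin with three constructions.

\begin{exmp}[standard mappings]\label{ex-st}
In the Johnson case, let $E=R^I$ and let $E_F$ be the subspace of vectors supported in $F\in\LL$. In the Grassmann case, choose a homomorphism $\sigma:K\to R$ and put $E=R\otimes_\sigma W$ and $E_F=R\otimes_\sigma F$. In both cases $\dim E=l$, and $F\mapsto E_F$ preserves ranks, joins and intersections.

For subspaces $U\subset C\subset E$ and $1\le r\le m'$ consider the condition
\begin{equation}
U\cap E_T=0\ \ \text{for all } T\in\LL_{m+r},\qquad C+E_D=E\ \ \text{for all } D\in\LL_{m-r}.\tag{$*_r$}
\end{equation}
It becomes stronger as $r$ grows. In the Johnson case it says that the non-zero vectors of $U$ have Hamming weight greater than $m+r$, and those of $C^0$ have weight greater than $l-m+r$. In the Grassmann case the weight is replaced by the rank of a tensor.

Suppose that $(*_1)$ holds and that $a=\dim U$ and $b=\codim C$ satisfy
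\begin{equation}\label{eq-ab}
a\le l-m-2,\qquad b\le m-2.
\end{equation}
Take subspaces $M\subset N$ of $V$ and a linear isomorphism $h:C/U\to N/M$, where
$$\dim M=k-m+b,\qquad \dim N=k+l-m-a.$$
For $F\in\LL_j$, $j\in\{m-1,m,m+1\}$, define $f(F)\supset M$ by
\begin{equation}\label{eq-st}
f(F)/M=h\bigl(((E_F+U)\cap C)/U\bigr).
\end{equation}
By $(*_1)$, we have $\dim f(F)=k-m+j$. The mapping $f:\LL_m\to\GG_k(V)$ is called {\it standard}, and $(E,U,C,M,N,h)$ is a {\it datum} for $f$.
\end{exmp}

\begin{prop}\label{prop-dist}
Let $f$ be standard. For vertices $S,S'$ put
$$G=(E_S+U)\cap(E_{S'}+U),\quad \alpha=\dim(U\cap E_{S+S'}),\quad \beta=\codim(C+G).$$
Then
\begin{equation}\label{eq-dist}
d(f(S),f(S'))=d(S,S')-\alpha-\beta.
\end{equation}
If $\alpha=0$, then $\beta=\codim(C+E_{S\cap S'})$. The mapping $f$ is adjacency preserving and non-degenerate at every vertex.
\end{prop}

\begin{proof}
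Let $d=d(S,S')$. Since $\dim(E_{S+S'}+U)=m+d+a-\alpha$, we have $\dim G=m-d+a+\alpha$. In particular, $G=E_{S\cap S'}+U$ if $\alpha=0$. Next, $\dim(G\cap C)=\dim G-b+\beta$, and so
$$\dim(f(S)\cap f(S'))=\dim M+\dim(G\cap C)-a=k-d+\alpha+\beta.$$
This is \eqref{eq-dist}. If $d=1$, then $\alpha=\beta=0$ by $(*_1)$.

Fix $S$, and let $A\in\LL_{m-1}$ and $B\in\LL_{m+1}$ run over the elements with $A\subset S\subset B$. Since $E_S\cap U=0$, the intersection of all $E_A+U$ is $U$. So the intersection of all $f(A)$ is $M$. Since $E_S+C=E$, we have $E_B=E_S+(E_B\cap C)$. It follows that the subspaces $E_B\cap C$ span $C$, and the sum of all $f(B)$ is $N$.

By \eqref{eq-ab}, $\dim M\le k-2$ and $\dim N\ge k+2$. Hence $f(A)\ne f(A')$ and $f(B)\neq f(B')$ for some $A,A',B,B'$. A neighbour of $S$ between $A$ and $B$ goes to a neighbour of $f(S)$ with row $f(A)$ and column $f(B)$. Thus the image of the neighbourhood of $S$ contains an induced quadrangle, and it lies in no cross by (G1).
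\end{proof}

\begin{exmp}[tree-like mappings]\label{ex-tree}
Let $\Theta$ be the bipartite graph whose vertices are the stars and tops of $\Gamma_k(V)$ and whose edges are the lines; a line joins the star and the top containing it. Take a tree and an adjacency preserving mapping $\theta$ of this tree to $\Theta$. To each vertex $S$ of $\Gamma$ assign an edge $e(S)$ of the tree, so that the edges assigned to adjacent vertices have a common end (they may coincide). Finally, choose a point $f(S)$ on each line $\theta(e(S))$, with $f(S)\ne f(S')$ whenever $S,S'$ are adjacent.

Such a mapping $f$ is called {\it tree-like}. It is adjacency preserving and degenerate at every vertex. For instance, the tree may be a path, and $e(S)$ may be its $i$-th edge, where $i$ is the distance from $S$ to a fixed vertex.
\end{exmp}

\begin{exmp}[foldings]\label{ex-fold}
The graph $J(4,2)$ is the octahedron. A {\it folding} sends two opposite vertices to the same vertex $P$, and maps the remaining quadrangle isomorphically onto an induced quadrangle in the neighbourhood of $P$. It is non-degenerate at the first two vertices and degenerate at the other four.
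\end{exmp}

\begin{theorem}\label{main}
Let $\Gamma$ be the Johnson graph $J(l,m)$ or the Grassmann graph $\Gamma_m(W)$, where $1<m<l-1$, and let $1<k<n-1$. Every adjacency preserving mapping $f$ of $\Gamma$ to $\Gamma_k(V)$ is of exactly one of the following kinds:
\begin{enumerate}
\item[$\bullet$] $f$ is standard {\rm(}Example \ref{ex-st}{\rm)},
\item[$\bullet$] $f^0$ is a standard mapping to $\Gamma_{n-k}(V^*)$,
\item[$\bullet$] $f$ is tree-like {\rm(}Example \ref{ex-tree}{\rm)},
\item[$\bullet$] $\Gamma=J(4,2)$ and $f$ is a folding {\rm(}Example \ref{ex-fold}{\rm)}.
\end{enumerate}
\end{theorem}

The datum of a standard mapping is essentially unique.

\begin{prop}\label{prop-uniq}
Two data $(E,U,C,M,N,h)$ and $(E',U',C',M',N',h')$ define the same standard mapping if and only if $M=M'$, $N=N'$, and there is a linear isomorphism $t:E\to E'$ carrying every $E_F$ to $E'_F$ and $U,C,h$ to $U',C',h'$. In the Johnson case, such a mapping $t$ is diagonal.
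\end{prop}

Both statements are proved in the next section. We first draw some consequences.

\begin{cor}\label{cor-emb}
Let $f:\LL_m\to\GG_k(V)$ be a mapping.
\begin{enumerate}
\item[{\rm(1)}] It is an embedding if and only if $f$ or $f^0$ is standard and, in the notation of Proposition \ref{prop-dist}, $\alpha+\beta\le d(S,S')-2$ whenever $d(S,S')\ge2$. In this case $(*_2)$ holds.
\item[{\rm(2)}] Let $2\le r\le m'$. Then $f$ preserves all distances not greater than $r$ if and only if $f$ or $f^0$ is standard and $(*_r)$ holds.
\end{enumerate}
\end{cor}

\begin{proof}
The neighbourhood of each vertex of $\Gamma$ contains an induced quadrangle. So, by (G1), a mapping that preserves the distances $1$ and $2$ is nowhere degenerate. Every embedding preserves these distances. Now apply Theorem \ref{main} and Proposition \ref{prop-dist}. For $r\le m'$, every element of $\LL_{m+r}$ is the join of two vertices at distance $r$, and every element of $\LL_{m-r}$ is the intersection of two such vertices.
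\end{proof}

If $r=m\le l-m$, then $(*_r)$ says that $C=E$ and that $U$ meets no $E_T$, $T\in\LL_{2m}$, non-trivially. This gives Theorem \ref{pankov} and \cite[Theorem 4.1]{P2}. If $l=2m$, much less than isometry is needed. By \eqref{eq-dist}, a standard mapping that preserves the distance between a single pair of opposite vertices has $U=0$ and $C=E$. In the Johnson case its image is then an apartment of $[M,N]_k$.

\begin{cor}\label{cor-gr}
Let $f$ be a standard mapping of $\Gamma_m(W)$ with associated homomorphism $\sigma:K\to R$.
\begin{enumerate}
\item[{\rm(1)}] If $\sigma$ is surjective {\rm(}as it must be if $K=R$ is finite or $K=R={\mathbb R}${\rm)}, then $f$ is induced by a semilinear isomorphism of $W$ to $N/M$.
\item[{\rm(2)}] If $K,R$ are fields, $[R:\sigma(K)]\le m'+2$ and $f$ is an embedding, then $U=0$, $C=E$ and $f$ is isometric. The bound $m'+2$ is sharp for every $m'\ge3$.
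\end{enumerate}
\end{cor}

\begin{proof}
Let $e=1$ in the first case and $e=[R:\sigma(K)]$ in the second. Every vector of $E$ lies in some $E_T$ with $T$ of rank at most $e$. Every linear functional on $E$ vanishes on some $E_D$ with $D$ of rank at least $l-e$. So $(*_1)$ in the first case, and $(*_2)$ in the second, force $U=0$ and $C=E$.

For sharpness we may assume that $3\le m\le l-m$. Suppose that $r_1,\dots,r_{m+3}\in R$ are independent over $\sigma(K)$, and take independent $w_1,\dots,w_{m+3}\in W$. Put $U=\langle\sum r_i\otimes w_i\rangle$, $C=E$, $V=E/U$ and $k=m$. Then $\beta=0$ and $\alpha\le1$, with $\alpha=1$ exactly when $S+S'$ contains all $w_i$. By Corollary \ref{cor-emb} and \eqref{eq-dist}, we get a non-isometric embedding.
\end{proof}

An isometric embedding requires $m'\le\min\{k,n-k\}$. For arbitrary embeddings of Johnson graphs there is no such restriction.

\begin{prop}\label{prop-exist}
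Suppose that $R$ contains a field ${\mathbb F}$ which is infinite, or finite and sufficiently large in terms of $l,m,k,n$. Then there is an embedding $f$ of $J(l,m)$ in $\Gamma_k(V)$ such that
$$d(f(S),f(S'))=\min\{d(S,S'),k,n-k\}$$
for all $S,S'$.
\end{prop}

\begin{proof}
By extension of scalars, we may take $R={\mathbb F}$ and $V={\mathbb F}[z]/(z^n)$. Let $\Pi_j$ be the space of polynomials of degree less than $j$. For scalars $t_i$, $i\in I$, put
$$g_F=\prod_{i\in F}(1-t_iz),\qquad f(S)=g_S\Pi_k.$$
Every $g_F$ is invertible modulo $z^n$. So $\dim f(S)=k$, and $f(S)+f(S')$ has the same dimension as the image of
$$g_{S\setminus S'}\Pi_k+g_{S'\setminus S}\Pi_k$$
in $V$. This dimension is at most $k+r$, where $r=\min\{d(S,S'),k,n-k\}$.

Let $S\ne S'$. Over the algebraic closure of ${\mathbb F}$ we can choose the $t_i$ so that $g_{S\setminus S'}=1+z^r$ and $g_{S'\setminus S}=1$. The space above is then $\Pi_{k+r}$. Therefore a certain minor of order $k+r$ is a non-zero polynomial in the $t_i$. It remains to choose $t_i\in{\mathbb F}$ at which none of these finitely many polynomials vanishes.
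\end{proof}

\begin{rem}
Theorem \ref{main} describes the mappings, but does not decide for which small finite fields they exist. For standard mappings this is a question about codes. For example, if $k=2$ and $n=4$, then the code $U$ of an embedded Johnson graph has length $l$, dimension $l-m-2$ and no non-zero word of weight below $m+3$, so it is an MDS code. For tree-like mappings it is a colouring question.
\end{rem}

\section{Proof of Theorem \ref{main}}
Let $f$ be an adjacency preserving mapping of $\Gamma$ to $\Gamma_k(V)$. It is injective on every clique and maps it into a maximal clique. We divide the proof into six steps.

{\bf 1}. We start with the behaviour of $f$ at one vertex. For matrices, compare \cite[Lemma 4.6]{HZ1}.

\begin{lemma}\label{lem-loc}
Suppose that $f$ is non-degenerate at $S$. Then no star or top containing $S$ is mapped into a line, and one of the following holds for the stars and tops containing $S$:
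\begin{enumerate}
\item[{\rm(A)}] stars are mapped into stars and tops into tops,
\item[{\rm(B)}] stars are mapped into tops and tops into stars.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that a star ${\mathcal S}$ and a top ${\mathcal T}$ through $S$ are mapped into the same maximal clique $\KK$. Let $Y$ be a neighbour of $S$ with $f(Y)\notin\KK$. Denote by ${\mathcal S}_Y$ and ${\mathcal T}_Y$ the star and the top containing $S$ and $Y$. Let $\KK_Y$ be the maximal clique through $f(S)$ and $f(Y)$ whose type differs from that of $\KK$.

Since ${\mathcal S}_Y$ and ${\mathcal T}$ share two vertices, a maximal clique containing $f({\mathcal S}_Y)$ shares two vertices with $\KK$. It is not $\KK$, so it is $\KK_Y$. In the same way, $f({\mathcal T}_Y)\subset\KK_Y$. If $Y'$ is another such neighbour, then ${\mathcal S}_Y$ and ${\mathcal T}_{Y'}$ share two vertices, whence $\KK_Y=\KK_{Y'}$. So all neighbours of $S$ are mapped into the cross $\KK\cup\KK_Y$, or into $\KK$ if there is no such $Y$. This contradicts the hypothesis.

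Thus, if one maximal clique contains the image of a star through $S$ and another contains the image of a top through $S$, these cliques are distinct. They share two vertices, so they have different types. The lemma follows.
\end{proof}

{\bf 2}. Non-degeneracy spreads from one vertex to the whole graph.

\begin{lemma}\label{lem-spread}
If $f$ is non-degenerate at $S$ and degenerate at a neighbour $S'$ of $S$, then $\Gamma=J(4,2)$ and $f$ is a folding.
\end{lemma}

\begin{proof}
Using the dualities of the two graphs, we may assume that $m\le l-m$ and that (A) holds at $S$. Put $A=S\cap S'$ and $B=S+S'$. The star of $A$ is mapped into a star $\Sigma$, and the top of $B$ into a top $\Omega$. Neither is mapped into the line $\Lambda=\Sigma\cap\Omega$. By (G1), the cross containing the images of the neighbours of $S'$ must be $\Sigma\cup\Omega$.

Choose vertices $Y\supset A$ and $Z\subset B$ with $f(Y),f(Z)\notin\Lambda$. Then $Y\not\subset B$ and $A\not\subset Z$, so $D=A\cap Z$ has rank $m-2$. Choose points $p_1,\dots,p_4$ with
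$$A=D+p_1,\quad S\cap Z=D+p_2,\quad S'\cap Z=D+p_3,\quad Y=A+p_4.$$
They are independent over $D$. With the notation $S_{ij}=D+p_i+p_j$, we have $S=S_{12}$, $S'=S_{13}$, $Y=S_{14}$ and $Z=S_{23}$.

Take rows and columns with respect to $f(S)$. By (A), for $i\in\{1,2\}$ and $j\in\{3,4\}$ the vertex $f(S_{ij})$ has a row $r_i$ depending only on $i$ and a column $c_j$ depending only on $j$. The choice of $Z$ and $Y$ gives $r_1\ne r_2$ and $c_3\ne c_4$. In particular, $f(S_{24})\notin\Sigma\cup\Omega$.

The vertex $S_{34}$ is a neighbour of $S'$, so $f(S_{34})\in\Sigma\cup\Omega$. It is adjacent to $f(Y)\in\Sigma\setminus\Lambda$ and to $f(Z)\in\Omega\setminus\Lambda$. By (G1), it lies on $\Lambda$. Now $f(S_{24})$ is adjacent to the points $f(S)$ and $f(S_{34})$ of $\Lambda$, and (G2) gives
$$f(S_{34})=f(S).$$

In the Grassmann case we can replace $p_4$ by a third point of $p_1+p_4$. This keeps $Y$ and replaces $S_{34}$ by an adjacent vertex. Both are mapped to $f(S)$, which is impossible.

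So we are in the Johnson case. If $l>4$, then $l-m\ge3$ and there is a point $p_5$ outside $D+p_1+\dots+p_4$. The vertices $f(S_{15}),f(S_{25})$ have rows $r_1,r_2$ and a common column $c_5$. Choose $j\in\{3,4\}$ with $c_j\ne c_5$. Since $S_{j5}$ is adjacent to $S_{34}$, its image is a neighbour of $f(S)$. This image is also adjacent to $f(S_{1j})$, $f(S_{2j})$, $f(S_{15})$ and $f(S_{25})$. But its row differs from one of $r_1,r_2$, and its column differs from one of $c_j,c_5$. This contradicts (G3). Hence $l=4$, and $f$ is a folding.
\end{proof}

From now on $f$ is not a folding. As $\Gamma$ is connected, $f$ is degenerate at all vertices or at none.

{\bf 3}. Suppose that $f$ is degenerate at all vertices. We show that it is tree-like.

For every $S$ we choose a line $\Lambda(S)$ through $f(S)$ whose cross contains the images of all neighbours of $S$. The choice is arbitrary, except when a star and a top through $S$ are both mapped into lines. These two lines then share two points and coincide, and we take this line as $\Lambda(S)$. It does not depend on the pair, since every star through $S$ shares two vertices with every top through $S$. Its cross contains the image of each neighbour $Y$ by (G2), because the star through $S$ and $Y$ shares two vertices with the given top.

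Let $S,S'$ be adjacent. If the star and the top containing them are both mapped into lines, then $\Lambda(S)=\Lambda(S')$. Otherwise the image of one of these cliques lies in a unique maximal clique. By (G1), this maximal clique contains both $\Lambda(S)$ and $\Lambda(S')$. In either case the edges $\Lambda(S)$ and $\Lambda(S')$ of $\Theta$ have a common end.

Let $\theta$ be the universal covering of $\Theta$ by a tree. For adjacent $S,S'$, each lift of $\Lambda(S)$ has a common end with exactly one lift of $\Lambda(S')$. This defines a bijection between the two sets of lifts. Three pairwise meeting edges of a bipartite graph have a common end, so the composite of these bijections around a triangle of $\Gamma$ is the identity. By Lemma \ref{lem-sc}, there are lifts $e(S)$ of the lines $\Lambda(S)$ such that $e(S)$ and $e(S')$ have a common end whenever $S,S'$ are adjacent. So $f$ is tree-like.

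{\bf 4}. In the remaining steps $f$ is nowhere degenerate. Adjacent vertices lie in a common star, so the same alternative of Lemma \ref{lem-loc} holds at all vertices. Replacing $f$ by $f^0$ if necessary, we assume that it is (A). We must show that $f$ is standard.

For $A\in\LL_{m-1}$ and $B\in\LL_{m+1}$, let $f(A)\in\GG_{k-1}(V)$ and $f(B)\in\GG_{k+1}(V)$ define the star and the top that contain the images of the star of $A$ and of the top of $B$. For adjacent $S,S'$ we have
$$f(S\cap S')=f(S)\cap f(S'),\qquad f(S+S')=f(S)+f(S').$$

Let $B\in\LL_{m+1}$. Call a point $p$ {\it $B$-free} if $f(A+p)\not\subset f(B)$ for some $A\in\LL_{m-1}$ with $A\subset B$ and $p\not\subset A$.

\begin{lemma}\label{lem-free}
For every $B\in\LL_{m+1}$ the following hold.
\begin{enumerate}
\item[{\rm(1)}] There is a $B$-free point.
\item[{\rm(2)}] If $p$ is $B$-free, then $p\not\subset B$ and $f(S+p)\cap f(B)=f(S)$ for every vertex $S\subset B$.
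\item[{\rm(3)}] If $q$ is $B$-free and $p$ is not, then $p$ is $(S+q)$-free for every vertex $S\subset B$ not containing $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $A\subset B$, then the star of $A$ is not mapped into the line $[f(A),f(B)]_k$.

(2) Clearly $p\not\subset B$. For $A\subset S\subset B$ we have $f(S+p)=f(S)+f(A+p)$. So $f(A+p)\not\subset f(B)$ if and only if $f(S+p)\ne f(B)$. Any two vertices in $B$ contain a common $A\in\LL_{m-1}$. Hence the latter inequality holds for all $S\subset B$ once it holds for one.

(3) Take $A\subset S$ of rank $m-1$. The subspace $f(A+p)$ lies in $f(B)$ and differs from $f(S)=f(S+q)\cap f(B)$. So it does not lie in $f(S+q)$.
\end{proof}

Fix a point $p$. To each vertex $S$ of $\Gamma^p$ attach the one-dimensional space
$$L_S=f(S+p)/f(S)\subset V/f(S).$$
Let $S,S'\in\Gamma^p$ be adjacent and $A=S\cap S'$. The natural mappings of $f(A+p)/f(A)$ to $L_S$ and $L_{S'}$ are isomorphisms. They define an isomorphism $\tau_{SS'}:L_S\to L_{S'}$. Note that
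\begin{equation}\label{eq-tau}
y\ \text{ and }\ \tau_{SS'}(y)\ \text{ have the same image in }\ V/f(S+S').
\end{equation}

\begin{lemma}\label{lem-flat}
The composite of the isomorphisms $\tau$ around any triangle of $\Gamma^p$ is the identity.
\end{lemma}

\begin{proof}
For a triangle in a star this follows from the definition. Let $S_1,S_2,S_3$ be a triangle that lies in the top of $B$ and not in a star. If $p$ is $B$-free, then each $L_{S_i}$ is mapped injectively to $V/f(B)$ by Lemma \ref{lem-free}(2). The claim then follows from \eqref{eq-tau}.

Otherwise choose a $B$-free point $q$, and put $Q_i=(S_j\cap S_t)+q$ for $\{i,j,t\}=\{1,2,3\}$. By Lemma \ref{lem-free}(3), $p$ is $(S_i+q)$-free for each $i$. In particular, no $Q_i$ contains $p$. The six vertices $S_i,Q_i$ form an octahedron in $\Gamma^p$ having our triangle as a face. Of the other faces, the three of the form $S_j,S_t,Q_i$ lie in stars. The face $Q_1,Q_2,Q_3$ lies in the star of $(S_1\cap S_2\cap S_3)+q$. The three faces $S_i,Q_j,Q_t$ lie in the tops of $S_i+q$. So the composite is the identity around seven faces, and therefore around the eighth.
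\end{proof}

By Lemmas \ref{lem-sc} and \ref{lem-flat}, there are non-zero vectors $\xi_p(S)\in L_S$, $S\in\Gamma^p$, which are carried to each other by the isomorphisms $\tau$. We put $\xi_p(S)=0\in V/f(S)$ for the vertices $S$ containing $p$.

{\bf 5}. Let $X$ be the vector space of all families
$$x=(x(S))_{S\in\LL_m},\qquad x(S)\in V/f(S),$$
such that $x(S)$ and $x(S')$ have the same image in $V/f(S+S')$ whenever $S,S'$ are adjacent. There is a linear mapping $\varphi:V\to X$ given by $\varphi(v)(S)=v+f(S)$.

Every $\xi_p$ belongs to $X$. For an edge of $\Gamma^p$ this is \eqref{eq-tau}. If $p\not\subset S$ and $p\subset S'$, then $S+S'=S+p$ and both images are zero. If $p$ lies in both vertices, there is nothing to check.

For $F\in\LL$ of rank at most $m$ put
$$X_F=\{x\in X:\ x(S)=0\ \text{ for all vertices } S\supset F\}.$$
If $p\not\subset F$, then some vertex contains $F$ and not $p$. Hence
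\begin{equation}\label{eq-xi}
\xi_p\in X_F\ \Longleftrightarrow\ p\subset F.
\end{equation}

\begin{lemma}\label{lem-span}
If $F\in\LL_j$ and $j\le m$, then $X_F$ is $j$-dimensional and is spanned by the vectors $\xi_p$, $p\subset F$.
\end{lemma}

\begin{proof}
For $j=0$ this is clear. Let $F=F'+p$ with $F'\in\LL_{j-1}$. By induction and \eqref{eq-xi}, it suffices to show that $X_F\subset X_{F'}+\langle\xi_p\rangle$.

Let ${\mathcal Y}$ be the set of vertices that contain $F'$ and do not contain $p$. It induces a connected graph, by Lemma \ref{lem-sc} applied to the lattice of elements containing $F'$. Take $x\in X_F$ and $S\in{\mathcal Y}$, and choose $A\in\LL_{m-1}$ with $F'\subset A\subset S$. Since $x(A+p)=0$, the image of $x(S)$ in $V/f(S+p)$ is zero. Thus $x(S)=c_S\,\xi_p(S)$ for a scalar $c_S$.

Let $S,S'\in{\mathcal Y}$ be adjacent and $B=S+S'$. If $p$ is $B$-free, then $\xi_p(S)$ and $\xi_p(S')$ have the same non-zero image in $V/f(B)$, and so $c_S=c_{S'}$. Otherwise take a $B$-free point $q$ and put $S''=(S\cap S')+q$. By Lemma \ref{lem-free}(3), $p$ is free for $S+S''=S+q$ and for $S'+S''=S'+q$. So $S''\in{\mathcal Y}$ and $c_S=c_{S''}=c_{S'}$.

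Therefore $c_S$ is a constant $c$. The family $x-c\,\xi_p$ vanishes on ${\mathcal Y}$ and on the vertices containing $F$. So it belongs to $X_{F'}$.
\end{proof}

For a vertex $S$, the projection $X\to V/f(S)$ has kernel $X_S$, and its composite with $\varphi$ is the quotient mapping. Hence
\begin{equation}\label{eq-sec}
f(S)=\varphi^{-1}(X_S),\qquad \dim X=n-k+m.
\end{equation}

{\bf 6}. We construct a linear mapping $\psi:E\to X$ with $\psi(E_p)=\langle\xi_p\rangle$ for all points $p$. In the Johnson case, send the standard basis of $R^I$ to the vectors $\xi_p$. In the Grassmann case, consider the mapping $p\mapsto\langle\xi_p\rangle$. By \eqref{eq-xi} and Lemma \ref{lem-span}, it is injective, it sends collinear points to collinear points (as $m\ge2$), and its image spans a space of dimension at least $m+1\ge3$. By Theorem \ref{ftpg}, it is induced by a semilinear mapping $u:W\to X$ over some $\sigma:K\to R$. We put $\psi(r\otimes w)=r\,u(w)$.

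In both cases $\psi(E_F)=X_F$ if the rank of $F$ is at most $m$. Define
\begin{equation}\label{eq-datum}
U=\ker\psi,\quad C=\psi^{-1}(\varphi(V)),\quad M=\ker\varphi,\quad N=\varphi^{-1}(\psi(E)).
\end{equation}
The mappings $\psi$ and $\varphi$ identify both $C/U$ and $N/M$ with $\psi(E)\cap\varphi(V)$. This gives an isomorphism $h:C/U\to N/M$, and the first equality of \eqref{eq-sec} becomes \eqref{eq-st} for $F=S$.

We verify $(*_1)$. If $B=S+p\in\LL_{m+1}$, then $\psi(E_B)=X_S+\langle\xi_p\rangle$ has dimension $m+1$. So $U\cap E_B=0$. Write $A\in\LL_{m-1}$ as $S\cap S'$ with $S,S'$ adjacent. Since $\psi$ is injective on $E_{S+S'}$, we have $X_A=X_S\cap X_{S'}$. Therefore $\varphi^{-1}(X_A)=f(S)\cap f(S')=f(A)$. The induced injection $V/f(A)\to X/X_A$ is onto, since both spaces have dimension $n-k+1$. So $\varphi(V)+\psi(E_A)=X$, which gives $C+E_A=E$.

The equality $\dim f(S)=k$ now yields $\dim M=k-m+b$, and hence $\dim N=k+l-m-a$. The image of $f$ lies in $[M,N]_k$ and is not a clique. So $\dim M\le k-2$ and $\dim N\ge k+2$, which is \eqref{eq-ab}. Thus $f$ is standard.

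The four kinds of mappings are distinguished by the sets of vertices at which they are degenerate, and by the alternatives (A) and (B). Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Proposition \ref{prop-uniq}]
The condition is clearly sufficient. Conversely, take any datum for $f$ and form the space
$$\widetilde X=(E\oplus V)/\{(e,-v):\ e\in C,\ v\in N,\ h(e+U)=v+M\}$$
of dimension $n-k+m$. The datum is recovered from the natural mappings $\psi:E\to\widetilde X$ and $\varphi:V\to\widetilde X$ as in \eqref{eq-datum}.

For $F$ of rank $m$ or $m+1$, the mapping $\varphi$ identifies $V/f(F)$ with $\widetilde X/\psi(E_F)$. We obtain a linear mapping of $\widetilde X$ to the space $X$ of step 5, compatible with the two mappings $\varphi$. Its kernel is the intersection of all $\psi(E_S)$, $S\in\LL_m$. This is zero, because $\psi$ is injective on $E_B$ for $B\in\LL_{m+1}$. So we have an isomorphism, and it carries $\psi(E_p)$ to $X_p$ for every point $p$.

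Two data for $f$ therefore arise by \eqref{eq-datum} from the same $\varphi:V\to X$ and from mappings $\psi,\psi'$ with $\psi(E_p)=\psi'(E'_p)=X_p$. In the Johnson case, $\psi=\psi't$ with $t$ diagonal. In the Grassmann case, Theorem \ref{ftpg} gives a scalar $c\neq0$ with $\psi(1\otimes w)=c\,\psi'(1\otimes w)$ for all $w$. Then $\sigma=c\,\sigma'c^{-1}$, and $\psi=\psi't$ for $t(r\otimes w)=rc\otimes w$.
\end{proof}

\section{Rigid embeddings}
In this section $R$ is a field. By analogy with \cite{P2}, an embedding $f$ of $J(l,m)$ in $\Gamma_k(V)$ is called {\it linearly rigid} if for every permutation $\pi$ of $I$ there is $g\in{\rm GL}(V)$ such that $g(f(S))=f(\pi(S))$ for all $S$. Let ${\bf 1}=(1,\dots,1)\in E$, and let $H\subset E$ be the hyperplane of vectors whose coordinates sum to zero.

\begin{theorem}\label{rigid}
A mapping $f$ of $J(l,m)$ to $\Gamma_k(V)$ is a linearly rigid embedding if and only if $f$ or $f^0$ is standard and has a datum of one of the following forms:
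\begin{enumerate}
\item[$\bullet$] $U=0$, $C=E$,
\item[$\bullet$] $U=\langle{\bf 1}\rangle$, $C=E$, where $m\le l-3$,
\item[$\bullet$] $U=0$, $C=H$, where $m\ge3$,
\item[$\bullet$] $U=\langle{\bf 1}\rangle$, $C=H$, where $3\le m\le l-3$, the characteristic of $R$ divides $l$, and $(l,\operatorname{char}R)\ne(6,3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The embeddings $f$ and $f^0$ are linearly rigid simultaneously. So, by Corollary \ref{cor-emb}, we may assume that $f$ is standard.

Let $f$ be a linearly rigid embedding. We apply Proposition \ref{prop-uniq} to $S\mapsto g(f(S))=f(\pi(S))$. It shows that every permutation of $I$ underlies a monomial transformation of $E$ preserving $U$ and $C$. Consider the $l$ coordinate functionals restricted to $U$. Some $a$ of them are independent, and hence any $a$ of them are independent.

Suppose that $a\ge2$. The functionals then give $l$ distinct points in the projective space of $U^*$, and each transposition of these points is induced by a linear automorphism. By \eqref{eq-ab}, the number of points fixed by a transposition is $l-2\ge a+1$. So the automorphism fixes a projective frame and is scalar, a contradiction (compare \cite{P3}). Thus $U$ is zero or is spanned by a vector without zero coordinates. The same argument applies to $C^0$, whose dimension is $b\le l-4$.

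If at most one of $U,C^0$ is non-zero, a diagonal transformation gives one of the first three forms. If both are non-zero, we arrange that $U=\langle{\bf 1}\rangle$. A monomial transformation preserving $U$ is now a scalar multiple of a permutation matrix. So $C^0$ is invariant under all permutations. Every transposition fixes a coordinate, and hence $C=H$. The inclusion $U\subset C$ means that $l=0$ in $R$. The bounds on $m$ are those of \eqref{eq-ab}.

Conversely, each of these pairs is preserved by the permutation matrices. The induced automorphisms of $C/U\cong N/M$ extend to linear automorphisms of $V$. It remains to see when $f$ is an embedding. The bounds on $m$ give $(*_2)$, so only the pairs with $d(S,S')\ge3$ need to be checked in Corollary \ref{cor-emb}(1).

We have $\alpha,\beta\le1$. If $\alpha=1$, then $U\ne0$ and $S\cup S'=I$. If $\beta=1$, then $C=H$ contains $E_{S\cap S'}$, so $S\cap S'=\emptyset$. The required inequality can therefore fail only in the fourth form, for complementary $S,S'$ with $l=6$ and $m=3$. Here $\alpha=1$, and $G$ is spanned by the characteristic vectors of $S$ and $S'$. So $\beta=1$ exactly when the characteristic is $3$.
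\end{proof}

The embeddings of the fourth form are never isometric, since $(*_{m'})$ forces $U=0$ or $C=E$. The smallest one realizes $J(6,3)$ on $20$ of the $35$ lines of the projective $3$-space over the field with two elements.

\begin{rem}
In \cite{P1}, an embedding is called rigid if all automorphisms of the Johnson graph extend to automorphisms of $\Gamma_k(V)$, which may be semilinear. Under this definition no list of the above kind is complete.

Let $V={\mathbb C}^n$, $2k\le n$ and $l\ge n+2$, and take $t_1,\dots,t_l\in{\mathbb C}$ algebraically independent over ${\mathbb Q}$. Any $n$ of the points $\langle(1,t_i,\dots,t_i^{n-1})\rangle$ are independent, so they define an isometric embedding of $J(l,k)$ in $\Gamma_k(V)$. Every permutation of the $t_i$ extends to an automorphism of ${\mathbb C}$, which acts semilinearly on $V$. Since $l\ne2k$, the embedding is rigid, although the points are neither independent nor a simplex. Thus Proposition 3 and Theorem 5 of \cite{P1} (in the numbering of the arXiv version) do not hold as stated for $R={\mathbb C}$. This does not affect Theorem \ref{pankov}. Extension of permutations to linear automorphisms over a field is treated in \cite{P3}.
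\end{rem}

\end{document}
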